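\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Constructing planar semimodular lattices by a sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semimodular lattice, planar, maximal chain, join-homomorphism.}
\subjclass[2020]{Primary: 06C10; Secondary: 06D05}

\begin{abstract}
We prove the Gr\"atzer--Knapp construction theorem for planar semimodular lattices by moving a maximal chain once across the diagram.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Planar modular lattices have long been known to differ from planar distributive lattices only by their ``eyes'', the doubly irreducible elements drawn inside covering squares. For semimodular lattices, eyes do not suffice: the lattice $S_7$, formed by the black elements of Figure~\ref{Fi:example}, has no eye and is not distributive. G.~Gr\"atzer and E.~Knapp~\cite{GK07} found the missing operation. They proved that every planar semimodular lattice arises from a product of two finite chains by removing corners, taking a cover-preserving join-homomorphic image, and adding eyes.

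\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0)--(-1,1)--(-2,2)--(0,3)--(2,2)--(1,1)--(0,0);
\draw (-1,1)--(0,2)--(1,1);
\draw (0,2)--(0,3);
\draw[dashed] (-1,1)--(-1,2)--(0,3);
\foreach \x/\y in {0/0,-1/1,1/1,-2/2,0/2,2/2,0/3}
  \fill (\x,\y) circle (2.5pt);
\filldraw[fill=white] (-1,2) circle (2.5pt);
\node[below] at (0,0) {$0$};
\node[above] at (0,3) {$1$};
\node[left] at (-1,0.9) {$c_1$};
\node[left] at (-2,2) {$c_2$};
\node[right] at (1,0.9) {$d_1$};
\node[right] at (2,2) {$d_2$};
\node[right] at (0,2.05) {$w$};
\node[left] at (-1,2) {$e$};
\end{tikzpicture}
\caption{The lattice $S_7$ with an added eye $e$.}\label{Fi:example}
\end{figure}

Their proof deletes the eyes to obtain a \emph{slim} lattice, and then repeatedly cuts this lattice into four intervals and reassembles them until it becomes distributive. Shorter proofs followed, showing also that no corners need be removed; see Gr\"atzer and Knapp~\cite{GK08} and G.~Cz\'edli and E.\,T.~Schmidt~\cite[Corollary~2]{CS08}. The shortest route known to us has three stages:
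\begin{enumerate}
\item[(a)] pass to a slim lattice by deleting the eyes;
\item[(b)] show that its join-irreducible elements lie on two chains, $C$ and $D$;
\item[(c)] map $C\times D$ onto it by $\langle c,d\rangle\mapsto c\vee d$.
\end{enumerate}
The map in (c) goes back to M.~Stern~\cite{St99} and is the one used in~\cite{CS08}; see also \cite[Section~2]{CS13}. This stage is easy. The work is in (a) and (b), which rest on the theory of regions of D.~Kelly and I.~Rival~\cite{KR75} and on the cell structure of planar semimodular lattices; see \cite{CS12} and~\cite{CG14}.

The aim of this note is to dispense with (a) and (b). We apply the map in (c) to the boundary chains of the given lattice, eyes and all, and move a maximal chain from the left boundary to the right boundary \emph{within the image}, one element at a time. An element missed by the image must be jumped over, and this places it inside a covering square of the image. No slimming, no induction on lattices, and no theory of cells is needed, and the proof quotes no earlier result.

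Deforming one maximal chain into another is an old idea; see O.~Ore~\cite{Or43}, and M.~Muzychuk and F.~Pakovich~\cite[Theorem~2.1]{MP11} for the semimodular case. Lemmas~\ref{L:eye} and~\ref{L:grid} below are known in substance, from \cite{KR75,GK07} and \cite{St99,CS08}, respectively, and we include their proofs. Our contribution is the use of the deformation in Lemma~\ref{L:sweep}.

\subsection*{Notation}
All lattices are finite. We write $x\preceq y$ if $y$ covers or equals $x$. A lattice is \emph{semimodular} if $x\preceq y$ implies $x\vee z\preceq y\vee z$. A join-homomorphism is \emph{cover-preserving} if it preserves $\preceq$. Maps are written on the right. Throughout, $L$ is a semimodular lattice with a fixed planar diagram.

\section{Eyes}\label{S:eyes}

In a planar diagram, each covering $x\prec y$ is drawn as a segment, an \emph{edge}, rising from $x$ to $y$, and two edges meet only in a common endpoint. The edges of a maximal chain $M$ form a path that meets each horizontal line between $0$ and $1$ exactly once. So every element not in $M$ is either to the left of $M$ or to the right of $M$.

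Two such paths can cross only at common elements, so their left envelope is again the path of a maximal chain, and so is their right envelope. Hence there are a leftmost maximal chain $C$ and a rightmost maximal chain $D$, the \emph{boundary chains}. No point of the diagram is to the left of $C$ or to the right of $D$.

\begin{definition}
A \emph{covering square} is a set $S=\{o,a,b,i\}$ with $o\prec a\prec i$, $o\prec b\prec i$, and $a\neq b$. Its four edges, the \emph{sides} of $S$, bound a quadrilateral. A point is \emph{inside} $S$ if it is in the interior of this quadrilateral. An element inside some covering square is an \emph{eye}. A covering square with no element inside is a \emph{$4$-cell}.
\end{definition}

\begin{lemma}\label{L:eye}
Let the element $x$ be inside the covering square $S=\{o,a,b,i\}$. Then $o$ is the only lower cover of $x$, and $i$ is the only upper cover of $x$. Moreover, $x\notin C\cup D$.
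\end{lemma}

\begin{proof}
Let $X$ be any maximal chain containing $x$. Follow its path from $x$ downward, and also upward, until it first meets a side of $S$, at the points $u$ and $v$, respectively. These points exist because $0$ and $1$ are not inside $S$. They are reached along edges that are not sides of $S$, so $u,v\in X\cap S$ by planarity. Since $u<x<v$, and $o<i$ is the only strict inequality in $S$ that is not a covering, we get $u=o$ and $v=i$.

Let $z$ be the element of $X$ covering $o$. Then $z\leq x<i$. Since $a\prec i$ and $x\neq a$, we have $z\neq a$. Thus $a<a\vee z\leq i$, that is, $a\vee z=i$. By semimodularity, $z=o\vee z\preceq a\vee z=i$, which forces $z=x$. So $o\prec x\prec i$ in $X$. Every edge at $x$ belongs to some such $X$, and the first statement follows.

Finally, the horizontal line through $x$ meets sides of $S$ both to the left and to the right of $x$, so $x\notin C\cup D$.
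\end{proof}

\section{The grid}\label{S:grid}

Form the \emph{grid} $G=C\times D$, and define
\[
   \varphi\colon G\to L,\qquad \langle c,d\rangle\varphi=c\vee d.
\]
This is a join-homomorphism. Its image $K=G\varphi$ contains $0$ and is closed under joins, so $K$ is a lattice.

\begin{lemma}\label{L:grid}
The map $\varphi$ is cover-preserving, and every covering of $K$ is a covering of $L$.
\end{lemma}

\begin{proof}
A covering in $G$ keeps one coordinate fixed and raises the other by a covering of $L$. So the first statement is just semimodularity.

Let $g\varphi$ be covered by $h\varphi$ in $K$. Replacing $h$ by $g\vee h$, we may assume that $g<h$. A maximal chain of $[g,h]$ is mapped to a sequence in $K$ that leads from $g\varphi$ to $h\varphi$ by steps $\preceq$ of $L$. No element of $K$ lies strictly between $g\varphi$ and $h\varphi$, so $g\varphi\prec h\varphi$ in $L$.
\end{proof}

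Consequently, $\varphi$ maps maximal chains of $G$ onto maximal chains of $L$. Also, erasing the elements of $L-K$ and their edges leaves a planar diagram of $K$; this is the diagram of $K$ we use.

\section{Sweeping}\label{S:sweep}

The next lemma is the heart of the proof.

\begin{lemma}\label{L:sweep}
Every $x\in L-K$ is inside a covering square contained in $K$.
\end{lemma}

\begin{proof}
Record a maximal chain of $G$ as a word, writing $\lambda$ for a step in the first coordinate and $\rho$ for a step in the second. The chain $\lambda\cdots\lambda\rho\cdots\rho$ is mapped onto $C$, and the chain $\rho\cdots\rho\lambda\cdots\lambda$ is mapped onto $D$. Turn the first word into the second by repeatedly replacing $\lambda\rho$ with $\rho\lambda$. Applying $\varphi$, we obtain maximal chains
\[
   C=M_0,\ M_1,\ \dots,\ M_t=D
\]
of $L$, all contained in $K$. None of them contains $x$. Since $x$ is to the right of $M_0$ and to the left of $M_t$, there is an $s$ such that $x$ is to the right of $M_{s}$ and to the left of $M_{s+1}$.

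The corresponding replacement changes a single element of a chain of $G$: a piece $g\prec p\prec h$ becomes $g\prec q\prec h$. Let $o$, $a$, $b$, $i$ be the images of $g$, $p$, $q$, $h$, respectively, and let $N$ be the image of the unchanged elements. Then $o,i\in N$ and
\[
   M_{s}=N\cup\{a\},\qquad M_{s+1}=N\cup\{b\}.
\]
These maximal chains are distinct, so neither contains the other. Hence $a,b\notin N$ and $a\neq b$. By Lemma~\ref{L:grid}, $S=\{o,a,b,i\}\subseteq K$ is a covering square. The paths of $M_{s}$ and $M_{s+1}$ coincide below $o$ and above $i$, and from $o$ to $i$ they run along the sides of $S$. As $x$ lies strictly between them, it is inside $S$.
\end{proof}

We can now identify the image of the grid.

\begin{theorem}\label{T:image}
The set $L-K$ consists exactly of the eyes of $L$.
\end{theorem}

\begin{proof}
Every element of $L-K$ is an eye by Lemma~\ref{L:sweep}. Conversely, by Lemma~\ref{L:eye}, an eye is join-irreducible and is not in $C\cup D$, so it is not of the form $c\vee d$ with $c\in C$ and $d\in D$.
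\end{proof}

A planar lattice is \emph{slim} if it has no cover-preserving diamond, that is, no cover-preserving sublattice isomorphic to the five-element modular nondistributive lattice. The Expansion Theorem of \cite{GK07} follows at once, with a grid as the planar distributive lattice.

\begin{corollary}
If $L$ is slim, then $\varphi$ is a cover-preserving join-homomorphism of $C\times D$ onto $L$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:eye}, an eye and a covering square around it would form a cover-preserving diamond. So $L$ has no eyes, and $K=L$.
\end{proof}

\section{An example}\label{S:example}

For the lattice of Figure~\ref{Fi:example}, we have $C=\{0,c_1,c_2,1\}$ and $D=\{0,d_1,d_2,1\}$. Since $w=c_1\vee d_1$, the image $K$ is $S_7$. With repetitions omitted, the sweep is
\[
  \{0,c_1,c_2,1\},\quad \{0,c_1,w,1\},\quad
  \{0,d_1,w,1\},\quad \{0,d_1,d_2,1\}.
\]
The first move jumps over $e$ and locates it inside the square $\{c_1,c_2,w,1\}$.

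\section{Conclusion}\label{S:conclusion}

A left (right) \emph{corner} of a grid is a set, possibly empty, of elements deleted one after another, each doubly irreducible and on the left (right) boundary when it is deleted. We now obtain the main theorem of \cite{GK07}.

\begin{theorem}[Gr\"atzer and Knapp]\label{T:main}
For every planar semimodular lattice $L$, there is a direct product of two finite chains from which $L$ is produced by these operations, in this order:
\begin{enumerate}
\item[\textup{(1)}] deleting a left and a right corner, which leaves a planar distributive lattice;
\item[\textup{(2)}] passing to the image under a cover-preserving join-homomorphism;
\item[\textup{(3)}] inserting doubly irreducible elements inside $4$-cells.
\end{enumerate}
Both corners in \textup{(1)} can be taken to be empty.
\end{theorem}

\begin{proof}
Start with $G=C\times D$ and delete nothing. For (2), use $\varphi\colon G\to K$, which is cover-preserving by Lemma~\ref{L:grid}. By the same lemma, the diagram of $K$ is that of $L$ with the elements of $L-K$ and their edges erased.

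Let $x\in L-K$. By Lemma~\ref{L:sweep}, $x$ is inside a covering square $S\subseteq K$. By Theorem~\ref{T:image}, no element of $K$ is inside $S$, so $S$ is a $4$-cell of $K$. By Lemma~\ref{L:eye}, $x$ is doubly irreducible, and its two edges join it to the bottom and the top of $S$. Thus restoring the elements of $L-K$ is operation (3), and the result is $L$.
\end{proof}

\end{document}
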